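\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\pr}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Classification of Lax operators and invertible links for
(2+1)-dimensional integrable field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent All restrictions of the Lax operator to finitely many fields that
are preserved by the three Lax hierarchies of the centrally extended algebra of
pseudo-differential operators are determined. They form one series in the KP
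class, four in the modified KP class and ten in the Harry Dym class. The gauge
transformation and the reciprocal link are constructed, and inverted, for all
of them. It follows that each of these systems is locally equivalent to a KP
system with sources, coupled to at most two linear equations.
\end{abstract}

\section{Introduction}

The classical $R$-matrix formalism on the algebra of pseudo-differential
operators (PDO) gives three classes of Lax hierarchies, labelled by $k=0,1,2$.
They are associated with the Kadomtsev--Petviashvili (KP), modified KP and
Harry Dym equations \cite{KO}. The central extension procedure \cite{RS,BS}
turns them into hierarchies in two space dimensions. A system with finitely
many fields appears whenever the Lax operator is restricted to a form that the
flows preserve. Szablikowski \cite{Sz} listed such restrictions, and carried the
gauge transformation and the reciprocal link of \cite{KO,OR} over to the
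extended hierarchies, in the direction $k=0\to1\to2$. One of the links led him
to a restriction that was missing from his initial list. This raises two
questions: which restrictions exist, and do the links reach all of them?

Many individual restrictions are known. Source terms $\psi\pr^{-1}\phi$ and
their gauge transformations were studied in \cite{OS}, and the terms
$\psi\pr^{-1}\phi\,\pr^k$ in \cite{OC}. For $k=0$ operators with sources are
the same as Krichever's rational operators \cite{Kr,EOR,HL}. The corresponding
(2+1)-dimensional hierarchies are treated in \cite{LZL,LLJZ,Ma,CS}, and
\cite{LLJZ} contains the gauge transformation from $k=0$ to $k=1$ in the
presence of sources. For the unrestricted hierarchies the links and their
converses were recently described by tau-functions \cite{PZ}. These works start
from a chosen form of the Lax operator. To our knowledge, no list of
restrictions has been proved complete, even for $k=0$.

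In this paper both questions are answered. Theorem~\ref{class} classifies the
restrictions, with no assumption of rationality or of a Hamiltonian structure.
Theorem~\ref{link} gives the link with the class $k=0$ for every restriction,
and shows that it produces every solution. Theorem~\ref{normal} reduces all the
systems to normal forms in the class $k=0$.

\section{Lax hierarchies and admissible restrictions}

We write $\pr$ for the operator $\pr_x$ in the PDO algebra, and $D(g)$ for the
action of a differential operator $D$ on a function. For $A=\sum_ja_j\pr^j$ the
parts with $j\ge k$ and $j<k$ are $A_{\ge k}$ and $A_{<k}$, and
$A^\dag=\sum_j(-\pr)^ja_j$. The hierarchy of class $k\in\{0,1,2\}$ is defined as
follows. Each solution $A$, of order $n$, of the Novikov--Lax equation
\begin{equation}\label{NL}
A_y=[L,A]
\end{equation}
generates a flow $t=t_n$,
\begin{equation}\label{lax}
L_t=[B,L]+B_y,\qquad B=A_{\ge k}.
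\end{equation}
These equations say that $A$ and $\pr_t-B$ commute with $\pr_y-L$. Solutions of
$\psi_t=B(\psi)$ are called eigenfunctions, and solutions of
$\phi_t=-B^\dag(\phi)$ adjoint eigenfunctions.

Let $E=\ker\pr^k$, so that $E$ is $0$, $\CC$ or $\CC+\CC x$. A differential
operator annihilates $E$ exactly when it is divisible by $\pr^k$ on the right.
We write $B=\hat B\pr^k$. For any differential operator $D$,
\begin{equation}\label{id}
(D\psi\pr^{-1}\phi)_{<0}=D(\psi)\pr^{-1}\phi,\qquad
(\psi\pr^{-1}\phi D)_{<0}=\psi\pr^{-1}D^\dag(\phi).
\end{equation}
The $y$-derivative can be removed from \eqref{lax} by means of \eqref{NL}:
\begin{equation}\label{yfree}
L_t=[A_{\ge k},L]_{<k}-[A_{<k},L]_{\ge k}.
\end{equation}
Write $L=P+X\pr^k$, where $P=L_{\ge k}$ and $X$ has negative order. Then
\eqref{yfree} splits into
\begin{equation}\label{split}
P_t=-[A_{<k},L]_{\ge k},\qquad
X_t=(\hat B\pr^kX-X\pr^k\hat B)_{<0}.
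\end{equation}

Let $L=\sum_{i\le N}u_i\pr^i$ with $N\ge1$. By \eqref{split}, the coefficients
$u_i$ with $i>N+k-2$ do not evolve, and we normalize them as in \cite{Sz}. For
$N\ge2$ we require $u_N\ne0$, with $u_N=1$ if $k\le1$. For $N=1$ we allow
$u_1=0$, and require $u_1\in\{0,1\}$ if $k\le1$. For $k=0$ we also require
$u_{N-1}=0$. The operators of order $N=0$ in \cite{Sz} are thus included in the
case $N=1$.

Let $w_1,\dots,w_m$ be differential indeterminates with respect to $\pr_x$. Let
$K$ be a differentially algebraic extension of
$\CC(x)\langle w_1,\dots,w_m\rangle$ whose field of constants is $\CC$. For
instance, $K$ may contain rational, algebraic and exponential functions of $x$,
of the $w_\gamma$ and of their $x$-derivatives, as well as integrals in $x$.

\begin{definition}
A \emph{restriction} is a normalized operator $L$ with coefficients in $K$, not
all differentially algebraic over $\CC(x)$. It is \emph{admissible} if there is
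a field $\cF\supset K$, with commuting derivations $\pr_x,\pr_y$ and with
$\pr_y=0$ on $\CC(x)$, such that:
\begin{enumerate}
\item[(a)] the derivatives $\pr_x^i\pr_y^jw_\gamma$ are algebraically
independent over $\CC(x)$;
\item[(b)] for every $n\ge2$ there are a solution $A$ of \eqref{NL} of order
$n$ over $\cF$, and a $\CC(x)$-linear derivation $\pr_t\colon K\to\cF$
commuting with $\pr_x$, for which \eqref{lax} holds.
\end{enumerate}
\end{definition}

In other words, the fields are arbitrary functions of $x$ and $y$, and each Lax
equation reduces to evolution equations for them. Only one choice of the
integration constants in $A$ is required to work.

\section{Classification of Lax operators}

Over a differential field with constants $\CC$, the map
$\psi\otimes\phi\mapsto\psi\pr^{-1}\phi$ is injective on the tensor product over
$\CC$. This follows from
$\psi\pr^{-1}\phi=\sum_{j\ge0}(-1)^j\psi\phi^{(j)}\pr^{-j-1}$ and the Wronskian
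criterion. We identify such operators with tensors.

Choose $r\ge0$, an element $C\in E\otimes E$, and subspaces $V,W\subset E$ with
bases $e_1,\dots,e_\mu$ and $f_1,\dots,f_\nu$. The \emph{standard operator} of
type $(N,r,V,W,C)$ is
\begin{equation}\label{std}
L=P+X\pr^k,\qquad
X=C+\sum_{i=1}^r\psi_i\pr^{-1}\phi_i+\sum_{i=1}^\mu e_i\pr^{-1}q_i
+\sum_{i=1}^\nu p_i\pr^{-1}f_i ,
\end{equation}
where $P=\sum_{i=k}^Nu_i\pr^i$ is normalized. Its fields are
$u_k,\dots,u_{N+k-2}$ and the $\psi_i,\phi_i,q_i,p_i$. There are
$N-1+2r+\mu+\nu$ of them, and we assume that this number is positive. Adding an
element of $V\otimes E+E\otimes W$ to $C$ only shifts the $q_i$ and $p_i$. We
put $\tilde\phi=(-\pr)^k(\phi)$ for any function $\phi$.

\begin{theorem}\label{class}
{\rm(i)} Every standard operator is admissible. For any solution $A$ of
\eqref{NL}, equation \eqref{lax} follows from the \emph{standard system}
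\begin{equation}\label{sys}
\begin{gathered}
P_t=-[A_{<k},L]_{\ge k},\qquad \psi_{i,t}=B(\psi_i),\qquad p_{i,t}=B(p_i),\\
\phi_{i,t}=-\hat B^\dag(\tilde\phi_i),\qquad q_{i,t}=-\hat B^\dag(\tilde q_i).
\end{gathered}
\end{equation}
{\rm(ii)} Every admissible restriction is a standard operator whose fields lie
in a differential extension of $K$ and are differentially independent over
$\CC(x)$.
\end{theorem}

Thus an admissible restriction is a standard operator written in other,
possibly nonlocal, variables. No differential constraint on the fields of
\eqref{std} is possible, as long as an arbitrary function remains.

The proof of (ii) needs three lemmas, in which $L$ is an admissible
restriction. We use K\"ahler differentials over $\CC(x)$. For a field with
commuting derivations they form a module over the ring of differential
operators, and $d$ commutes with the derivations. Elements of the field are
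differentially independent over $\CC(x)$ if and only if their differentials are
linearly independent over this ring \cite{Jo}.

Let $\cT$ be the module of differentials of $\cF$, with scalars extended to the
skew field of fractions of $\cF[\pr_x,\pr_y]$. Every nonzero differential
operator acts invertibly on $\cT$. Let $\cT_0$ be the span of
$dw_1,\dots,dw_m$ over the skew field of fractions of $\cF[\pr_x]$. Then
$dK\subset\cT_0$. By (a) the $dw_\gamma$ are independent in $\cT$, and therefore
\begin{equation}\label{key}
0\ne\omega\in\cT_0\quad\Longrightarrow\quad\pr_y\omega\notin\cT_0 .
\end{equation}
We apply $d$ to operators coefficientwise. We have $dL\neq0$, because some
$u_i$ is differentially transcendental. The order $\ell$ of $dL$ is at most
$N+k-2$.

\begin{lemma}\label{first}
Let $A=\sum_ja_j\pr^j$ be a solution of \eqref{NL} of order $n\ge2$. The largest
$j$ with $da_j\notin\cT_0$ is $j=n+\ell-2N+1$.
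\end{lemma}

\begin{proof}
The differential of \eqref{NL} is
\begin{equation}\label{lin}
\pr_y\,dA-[L,dA]=[dL,A].
\end{equation}
The right-hand side has coefficients in $\cT_0$. Its order is exactly
$n+\ell-1$, the leading coefficient being $(\ell a_{n,x}-na_n\pr_x)\,du_\ell$.
In particular $dA\ne0$. Let $j$ be the order of $dA$.

Let $N=1$. The left-hand side has order $j$, with leading coefficient
$(\pr_y-u_1\pr_x+ju_{1,x})\,da_j\ne0$. So $j=n+\ell-1$, and this coefficient
lies in $\cT_0$. By \eqref{key}, $da_j\notin\cT_0$.

Let $N\ge2$. Now the left-hand side has order $j+N-1$, with leading coefficient
$-(Nu_N\pr_x-ju_{N,x})\,da_j$. So $j=n+\ell-N$ and $0\ne da_j\in\cT_0$. Reduce
\eqref{lin} modulo $\cT_0$. By \eqref{key}, the term $\pr_y\,dA$ still has order
$j$. If $j'$ is the order of $dA$ modulo $\cT_0$, the term $[L,dA]$ has order
$j'+N-1$. The two terms are equal modulo $\cT_0$, so $j'=j-N+1=n+\ell-2N+1$.
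\end{proof}

Write the coefficient of $\pr^i$ on the right of \eqref{yfree} as
$\sum_jR_{ij}(a_j)$, where $R_{ij}\in K[\pr]$. The infinite matrix $R$ depends
only on $L$, and $R_{ij}=0$ for $j\le k-N$. Ranks are taken over the skew field
of fractions of $K[\pr]$. Let $m_L\le m$ be the differential transcendence
degree of the coefficients of $L$ over $\CC(x)$.

\begin{lemma}\label{rank}
The rank of $R$ is at most $m_L$.
\end{lemma}

\begin{proof}
It suffices to show that every linear relation among the differentials $du_i$
also holds among the rows of $R$. After multiplication on the left by a nonzero
operator, such a relation reads $\sum_iZ_i\,du_i=0$ in the module of
differentials of $K$, with finitely many $Z_i\in K[\pr]$. By (b) it implies
$\sum_iZ_i(u_{i,t})=0$ for each flow. Hence, for each $n\ge2$,
\begin{equation}\label{zeta}
\sum_j\zeta_j(a_j)=0,\qquad \zeta_j=\sum_iZ_iR_{ij}\in K[\pr].
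\end{equation}
Suppose that some $\zeta_j$ is nonzero, and let $j_0\ge k-N+1$ be the least such
index. Take $n=j_0-\ell+2N-1$. Then $n\ge2$, because $\ell\le N+k-2$. Since
$dK\subset\cT_0$, the differential of \eqref{zeta} gives
$\sum_{j\ge j_0}\zeta_j\,da_j\in\cT_0$. By Lemma~\ref{first}, all the terms with
$j>j_0$ lie in $\cT_0$ and the term with $j=j_0$ does not. This is a
contradiction.
\end{proof}

By \eqref{split}, $R$ consists of two diagonal blocks. One is a triangular
square block of size $N-1$, with diagonal entries $Nu_N\pr-ju_{N,x}$. The other
is the matrix of the map
\[
Y(\hat B)=(\hat B\pr^kX-X\pr^k\hat B)_{<0}.
\]
So $Y$ has finite rank. The next lemma is an analogue of Kronecker's theorem on
Hankel matrices of finite rank.

\begin{lemma}\label{kron}
There is a nonzero $D\in K[\pr]$ with $(DX)_{<0}=0$.
\end{lemma}

\begin{proof}
Finitely many columns of $Y$ are linearly dependent. Clearing denominators on
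the right, we find $b_j\in K[\pr]$, not all zero, such that $Y(\hat B)=0$ for
$\hat B=\sum_jb_j(g)\pr^j$ and an arbitrary function $g$. Take $g=e^{\kappa x}$
with an indeterminate constant $\kappa$. Then
$\hat B=e^{\kappa x}B_1=B_2e^{\kappa x}$, where $B_1,B_2$ are nonzero
polynomials in $\kappa$ with coefficients in $K[\pr]$. The equation
$Y(\hat B)=0$ becomes
\[
F=e^{-\kappa x}Ge^{\kappa x},\qquad
F=(B_1\pr^kX)_{<0},\quad G=(X\pr^kB_2)_{<0}.
\]
Both $F$ and $G$ have finite degree in $\kappa$. Write all coefficients on the
left, and grade by the total degree in $\kappa$ and $\pr$. The conjugation
replaces $\pr$ by $\pr+\kappa$ and preserves this grading.

If $G\ne0$, its highest homogeneous part is a finite sum
$\sum_ig_i\kappa^i\pr^{c-i}$ in which all powers of $\pr$ are negative. The
highest part of $F$ is then the expansion in $\pr^{-1}$ of
$\sum_ig_i\kappa^i(\pr+\kappa)^{c-i}$. This rational function has a pole at
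$\pr=-\kappa$. Its expansion therefore has infinitely many terms, of unbounded
degree in $\kappa$, which is impossible. Hence $G=0$ and $F=0$. For $D$ take a
nonzero coefficient of the polynomial $B_1\pr^k$ in $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(i) By \eqref{id}, the right-hand side of the second equation in \eqref{split}
sends a term $\psi\pr^{-1}\phi$ of $X$ to
$B(\psi)\pr^{-1}\phi-\psi\pr^{-1}\hat B^\dag(\tilde\phi)$. Both $B(e)$ and
$\tilde e$ vanish for $e\in E$. So \eqref{sys} implies \eqref{split}. Solutions
$A$ of every order exist over an extension field, because \eqref{NL} determines
their coefficients successively by linear first order equations.

(ii) Take $D$ from Lemma~\ref{kron}; we may assume that it is monic of positive
order. Let $K'$ be its Picard--Vessiot extension, which again has constants
$\CC$ \cite{PS}. By variation of constants, $D^{-1}\in K'\otimes K'$. Since $DX$
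is a differential operator, \eqref{id} shows that $X=(D^{-1}\cdot DX)_{<0}$ lies
in $K'\otimes K'$ as well.

Choose a complement $E'$ of $E$ in $K'$. Write the component of $X$ in
$E'\otimes E'$ as $\sum_{i\le r}\psi_i\otimes\phi_i$, with both families
linearly independent. The terms $e\otimes\phi_i$ and $\psi_i\otimes e$ of $X$,
where $e\in E$, can be absorbed by adding elements of $E$ to $\psi_i$ and
$\phi_i$. This brings $X$ to the form \eqref{std}, with each of the families
$(\psi_i,p_i)$ and $(\phi_i,q_i)$ linearly independent modulo $E$. Each of the
families $(\tilde\psi_i,\tilde p_i)$ and $(\tilde\phi_i,\tilde q_i)$ is then
linearly independent over $\CC$.

Next we compute the rank of $Y$. By the proof of (i), $Y=JI$. Here $I$ sends
$\hat B$ to the right-hand sides of the equations for $\psi_i,p_i,\phi_i,q_i$ in
\eqref{sys}, and $J$ sends a variation of these fields to the variation of $X$.

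The rows of $I$ are independent. Indeed, consider a linear relation among them,
with differential operators as coefficients. Choose $D_0\ne0$ annihilating all
$\tilde\psi_i,\tilde p_i$, and substitute $\hat B=D_1^\dag D_0$. The rows for
$\psi_i,p_i$ vanish, and the others become $-D_0^\dag(D_1(\tilde\phi_i))$ and
$-D_0^\dag(D_1(\tilde q_i))$. By the Wronskian criterion,
$D_1(\tilde\phi_i)$ and $D_1(\tilde q_i)$ take arbitrary independent values as
$D_1$ varies. So the coefficients of these rows are zero. The same criterion,
applied to $\hat B(\tilde\psi_i)$ and $\hat B(\tilde p_i)$, shows that the
remaining coefficients are zero.

The columns of $J$ are independent too. Let the variations be linear
differential expressions in a new indeterminate $g$, and let $\delta X=0$.
Separating the tensors according to the factor that contains $g$, we get
\[
\sum\delta\psi_i\otimes\phi_i+\sum\delta p_i\otimes f_i=0,\qquad
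\sum\psi_i\otimes\delta\phi_i+\sum e_i\otimes\delta q_i=0 .
\]
The families $(\phi_i,f_i)$ and $(\psi_i,e_i)$ are linearly independent, so all
the variations vanish.

Hence $R$ has rank $N-1+2r+\mu+\nu$, which is the number of fields of
\eqref{std}. These fields generate, over $\CC(x)$, a differential field that
contains the coefficients of $L$. By Lemma~\ref{rank}, its differential
transcendence degree is at least their number. So they are differentially
independent.
\end{proof}

The standard systems are permuted by the \emph{transposition}
\begin{equation}\label{tr}
L^*=(-1)^N\pr^{-k}L^\dag\pr^k,\qquad A^*=-\pr^{-k}A^\dag\pr^k,\qquad
y^*=(-1)^{N+1}y ,
\end{equation}
which for $y$-independent operators goes back to \cite{KO}. Indeed,
$A\mapsto A^*$ is a Lie algebra automorphism that commutes with the projection
$A\mapsto A_{\ge k}$, so \eqref{NL} and \eqref{lax} are preserved. Moreover,
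$X^*=(-1)^{N+k}X^\dag$ and $\hat B^*=-(-1)^k\hat B^\dag$. Thus \eqref{tr}
exchanges $V$ with $W$ and, up to sign, the fields $\psi_i,p_i$ with
$\phi_i,q_i$. It takes \eqref{sys} to a system of the same form.

The subspace $V$ is determined by $L$. It is the intersection of $E$ with the
kernel of a nonzero operator $D$ of least order such that $(DL)_{<0}=0$. In the
same way $W$ is determined by $L^*$. We call a $GL(E)$-orbit of pairs $(V,W)$ a
\emph{series}.

\paragraph{The case $k=0$.}
Here $E=0$, and there is one series, $L=P+\sum_i\psi_i\pr^{-1}\phi_i$. We denote
its system with $s$ pairs of sources by $S(N,s)$.

\paragraph{The case $k=1$.}
There are four series. For $r=0$ and $C=0$, the pairs $(V,W)=(E,E)$, $(0,E)$,
$(0,0)$, $(E,0)$ give respectively
\[
X\pr=u_0+\pr^{-1}u_{-1},\qquad u_0,\qquad 0,\qquad q-\pr^{-1}q_x .
\]
The first two series, and the third with $r=0$, are in \cite{Sz}. The third with
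$r>0$ is in \cite{LLJZ}. The fourth is the transpose of the second.

\paragraph{The case $k=2$.}
There are ten series. Seven are shown in the table, with $C=0$ except in the
sixth row, where $C=c\,x\pr^{-1}x$. The other three are the transposes of the
second, third and fourth rows, and are not in \cite{Sz}.
\[
\begin{array}{c|c|l|l}
V&W&X\pr^2\ \text{for }r=0&\text{in \cite{Sz}}\\ \hline
E&E&u_1\pr+u_0+\pr^{-1}u_{-1}+\pr^{-2}u_{-2}&\text{yes}\\
\CC&E&u_1\pr+u_0+\pr^{-1}u_{-1}&\text{yes}\\
0&E&u_1\pr+u_0&\text{yes}\\
0&\CC&p\,\pr&\text{for }r=0\\
0&0&0&\text{for }r=0\\
\CC&\CC&(p+q+cx^2)\pr-q_x-cx+\pr^{-1}q_{xx}&\text{for }c=-1\\
\CC&\CC x&(q+xp)\pr-q_x-p+\pr^{-1}q_{xx}&\text{no}
\end{array}
\]
The sixth row with $c=-1$ is the restriction $u_{-1}=1-u_{0,x}$ that was found
in \cite{Sz} by means of the reciprocal link.

\begin{example} $N=1$: Two-field systems.

Take $r=0$ and $B=a\pr^2$. The last two rows of the table give
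\begin{equation}\label{ex}
p_t=ap_{xx},\qquad q_t=-aq_{xx},\qquad a_y=ua_x-2u_xa,
\end{equation}
with $u=p+q+cx^2$ and $u=q+xp$ respectively.
\end{example}

\section{Gauge transformation and reciprocal link}

In this section $k=1$ or $2$. Functions are formal power series in $y$, $t$ and
the space variable at a base point, which a transformation may move. We fix one
flow; the formulas of the links do not depend on $n$. A \emph{solution} of a
standard system consists of its fields and an operator $A$ that satisfy
\eqref{NL} and \eqref{sys}. For $N\ge2$ we assume that $u_N$ is invertible. For
$N=1$ we take $P=0$, since $P=\pr$ is removed by the substitution
$x\mapsto x+y$.

In the class $k=0$ we denote the space variable by $z$, and the operators by
$M=M_{\ge0}+\sum_i\Psi_i\pr^{-1}\Phi_i$, $\cA$ and $\cB=\cA_{\ge0}$. The two
classes are related by
\begin{equation}\label{h}
L=h^{-1}Mh-h^{-1}h_y,\qquad A=h^{-1}\cA h,\qquad
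(hg)(z,y,t)=\alpha\,g(\xi,y,t),
\end{equation}
where $\alpha$ and $\xi$ are functions of $z,y,t$, with $\alpha$ and $\xi_z$
invertible, and $\xi=z$ if $k=1$. The transformation $h$ is determined by its
restriction $\chi=h|_E$:
\[
\alpha=\chi(1),\qquad \xi=\chi(x)/\chi(1)\quad(k=2).
\]
A linear map $\chi$ on $E$ is called \emph{nondegenerate} if it arises in this
way. For $k=1$, \eqref{h} is the gauge transformation of \cite{Sz}. For $k=2$ it
is the gauge transformation followed by the reciprocal link.

We shall use squared eigenfunction potentials \cite{OC}. For a solution of
$S(N,s)$ put $\Gamma_i=(\pr^{-1}\Phi_i\cB)_{\ge0}$, so that
$\pr\Gamma_i=\Phi_i\cB-\cB^\dag(\Phi_i)$. Every eigenfunction $g$ then satisfies
$(\Phi_ig)_t=\Gamma_i(g)_z$. So it has \emph{potentials} $\Omega_i$, unique up to
functions of $y$, with
\[
\Omega_{i,z}=\Phi_ig,\qquad \Omega_{i,t}=\Gamma_i(g).
\]
Given the potentials, the action of $M-\pr_y$ on $g$ is defined by
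\[
\Theta(g)=M_{\ge0}(g)+\sum_i\Psi_i\Omega_i-g_y .
\]
This is again an eigenfunction. To see it, write
$\cB\Psi_i=\Delta_i\pr+\cB(\Psi_i)$ with differential operators $\Delta_i$. The
differential part of the Lax equation is
\[
(M_{\ge0})_t=[\cB,M_{\ge0}]+\cB_y+\sum_i(\Delta_i\Phi_i-\Psi_i\Gamma_i).
\]
It gives
\[
\Theta(g)_t=\cB\bigl(M_{\ge0}(g)-g_y\bigr)
+\sum_i\bigl(\Delta_i(\Omega_{i,z})+\cB(\Psi_i)\Omega_i\bigr)=\cB(\Theta(g)).
\]

For a function $\phi$ and $e\in E$ put $\pair{\phi}{e}=\phi e$ if $k=1$, and
$\pair{\phi}{e}=\phi e_x-\phi_xe$ if $k=2$. Then
\begin{equation}\label{beta}
\pr^{-1}\phi\,\pr^k=\beta_\phi+\pr^{-1}\tilde\phi,\qquad
\beta_\phi(e)=\pair{\phi}{e},
\end{equation}
where $\beta_\phi$ is a differential operator of order less than $k$. On $E$ the
pairing is constant and nondegenerate. Let $W^\perp\subset E$ be the annihilator
of $W$. The differential operator $C\pr^k$ preserves $E$, and we write
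$Ce=(C\pr^k)(e)$. Finally, put $s=r+\mu$, $\psi_{r+i}=e_i$ and $\phi_{r+i}=q_i$.

\begin{theorem}\label{link}
{\rm(i)} Take a solution of $S(N,s)$ and a nondegenerate linear map $\chi$ from
$E$ to its eigenfunctions. Take potentials $\Omega_i(e)$ of $\chi(e)$, linear in
$e$. Suppose that
\begin{equation}\label{cond}
\chi(e_i)=\Psi_{r+i}\quad(1\le i\le\mu),\qquad
\Theta(\chi(e))=\chi(Ce)\quad(e\in W^\perp).
\end{equation}
Then \eqref{h} gives a solution of the standard system of type $(N,r,V,W,C)$.
Its fields, as functions of $x=\xi$, are determined by
\begin{equation}\label{fields}
\psi_i=h^{-1}\Psi_i,\qquad \pair{\phi_i}{e}=-\Omega_i(e),\qquad
\sum_i\pair{f_i}{e}\,p_i=h^{-1}\Theta(\chi(e))-Ce\qquad(e\in E).
\end{equation}
{\rm(ii)} Every solution of this standard system is obtained in this way. The
transformation $h$ is determined by the solution up to finitely many functions
of one variable.
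\end{theorem}

\begin{proof}
\emph{Step 1: the Lax equations.} This step combines the two theorems of
\cite{Sz}. Let the operators be related by \eqref{h}. Then
$h^{-1}(\pr_y-M)h=\pr_y-L$, so the two Novikov--Lax equations are equivalent.
Conjugation by $h$ preserves differential operators and operators of negative
order. Hence $h^{-1}\cB h=A_{\ge0}$, and
\[
h^{-1}(\pr_t-\cB)h=\pr_t-B+H,\qquad H=h^{-1}h_t-(A_{\ge0}-B).
\]
The differential operator $H$ has order less than $k$, and $\pr_t-B$ annihilates
$E$. So $H=0$ if and only if all $\chi(e)$ are eigenfunctions. In that case the
two Lax equations are equivalent, and $h$ identifies their eigenfunctions.

\emph{Step 2: the potentials.} Assume that $H=0$. Let $\sigma=\alpha^{-1}h$ be
the substitution $x=\xi$. For a function $\tilde\phi$ of $x,y,t$ put
$\Phi=\alpha^{-1}\xi_z\,\sigma(\tilde\phi)$. Then
$\sigma\pr_x^{-1}\tilde\phi\,h^{-1}=\pr_z^{-1}\Phi$. By \eqref{id}, $\tilde\phi$
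is an adjoint eigenfunction exactly when
\[
\pr^{-1}\tilde\phi\,(\pr_t-B)=\pr_t\pr^{-1}\tilde\phi-\gamma
\]
for a differential operator $\gamma$, and then
$\gamma=(\pr^{-1}\tilde\phi B)_{\ge0}$. Multiply this by $\sigma$ on the left and
by $h^{-1}$ on the right, and use
$\sigma\pr_t\sigma^{-1}=\pr_t-\xi_t\xi_z^{-1}\pr_z$. We obtain the same identity
for $\Phi$ and $\cB$, with $\Gamma=\sigma\gamma h^{-1}+\xi_t\xi_z^{-1}\Phi$. So
$\tilde\phi$ and $\Phi$ are adjoint eigenfunctions simultaneously. By the chain
rule, $\Omega(e)=\sigma(\omega(e))$ is a potential of $\chi(e)$ exactly when
\begin{equation}\label{om}
\omega(e)_x=\tilde\phi\,e,\qquad \omega(e)_t=\gamma(e).
\end{equation}

\emph{Step 3: the fields $\phi_i$.} The formula $\omega(e)=-\pair{\phi}{e}$
gives a linear bijection between functions $\phi$ and pairs
$(\tilde\phi,\omega)$ that satisfy the first equation of \eqref{om}. The inverse
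is $\phi=-\omega(1)$ for $k=1$, and $\phi=x\omega(1)-\omega(x)$ for $k=2$.

Put $\eta=-\hat B^\dag(\tilde\phi)$. By \eqref{id},
$\pr^{-1}\phi\,\pr^k\hat B=D-\pr^{-1}\eta$ for some differential operator $D$.
Multiplying by $\pr^k$ on the right and using \eqref{beta}, we get
\[
(\beta_\phi+\pr^{-1}\tilde\phi)B=D\pr^k-\beta_\eta-\pr^{-1}\tilde\eta .
\]
The part of negative order gives $\tilde\eta=-B^\dag(\tilde\phi)$. The
differential part, applied to $e$, gives $\gamma(e)=-\pair{\eta}{e}$. So the
bijection sends $\eta$ to $(-B^\dag(\tilde\phi),\gamma|_E)$, while it sends
$\phi_t$ to $(\tilde\phi_t,\omega_t)$. Hence the equation $\phi_t=\eta$ of
\eqref{sys} holds if and only if $\tilde\phi$ is an adjoint eigenfunction and
\eqref{om} holds.

\emph{Step 4: the form of $L$.} Relate the sources as in Steps 2 and 3. Then
$M_{<0}=\sum_{i\le s}\Psi_i\pr^{-1}\Phi_i$ is equivalent to
$L_{<0}=\sum_{i\le s}\psi_i\pr^{-1}\tilde\phi_i$, and
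\[
h^{-1}\Theta(\chi(e))=L_{\ge0}(e)+\sum_{i\le s}\psi_i\omega_i(e).
\]
For $X$ as in \eqref{std}, formula \eqref{beta} gives $(X\pr^k)_{<0}=L_{<0}$ and
\[
(X\pr^k)_{\ge0}(e)=Ce+\sum_i\pair{f_i}{e}\,p_i-\sum_{i\le s}\psi_i\omega_i(e).
\]
So the differential operator $L-X\pr^k$ annihilates $E$, that is, $L$ has the
form \eqref{std}, exactly when the last equation of \eqref{fields} holds.

Now we prove (i). The first condition in \eqref{cond} gives $\psi_{r+i}=e_i$.
The second says precisely that the last equation of \eqref{fields} can be solved
for the $p_i$. They are then unique, and they are eigenfunctions because
$\Theta(\chi(e))$ is one. As $h^{-1}h_y$ has order less than $k$, the operator
$L$ is normalized. Steps 1--4 give \eqref{sys}.

To prove (ii), we first choose $h$ at $t=0$ so that $M$ is normalized. For
$N\ge2$ the leading coefficient of $M$ equals one if $\xi_z^N=u_N(\xi)$. The
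next coefficient is $-N\alpha_z/\alpha$ plus terms independent of $\alpha$, and
we solve for $\alpha$ to make it vanish. For $N=1$ we solve $h_y=-hL_{\ge0}$,
which is a system of ordinary differential equations in $y$ for $\xi$ and
$\alpha$. It gives $M_{\ge0}=0$. The only freedom is in the initial data of
these equations and, for $N\ge2$, in a root of unity.

Extend $h$ in $t$ by the equation $H=0$. If $A_{\ge0}-B=a_1\pr+a_0$, where $a_1$
is absent for $k=1$, this equation reads $\xi_t=a_1(\xi)$,
$\alpha_t=a_0(\xi)\alpha$ and has a unique solution. By Step~1, $M$ satisfies
the Lax equation of class $0$. So $M_t$ has order at most $N-2$, and $M$ stays
normalized. Steps 2--4 now provide the sources, the potentials and the
conditions \eqref{cond}.
\end{proof}

It remains to solve the conditions \eqref{cond}. Let $S(N,s;l,l')$ be the system
$S(N,s)$ together with the linear equations for $l$ further eigenfunctions and
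$l'$ further adjoint eigenfunctions. These do not enter the Lax operator.

We call two systems \emph{linked} if there is a correspondence between their
solutions, built from Theorem~\ref{link} and the transposition \eqref{tr}, with
two properties. Every generic solution of either system corresponds to a
solution of the other, and the latter is fixed by finitely many functions of one
variable. Here generic means that finitely many inequalities hold for the jet at
the base point. For comparison, the initial data of these systems are arbitrary
functions of two variables.

\begin{theorem}\label{normal}
Put $\rho=\min(\mu,\nu)$, except when $k=2$, $V=W$ is a line and $C(V)\subset V$;
in that case put $\rho=0$. The standard system of type $(N,r,V,W,C)$ is linked
to
\[
S(N,\,r+\rho;\ \nu-\rho,\ \mu-\rho).
\]
In particular, every admissible restriction of class $k$ leads to a system
linked to some $S(N,s;l,l')$ with $l+l'\le k$.
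\end{theorem}

\begin{proof}
The transposition exchanges $\mu$ with $\nu$, and in the class $0$ it exchanges
$l$ with $l'$. So we may assume $\mu\le\nu$. Then either $V\cap W^\perp=0$, or
$k=2$ and $V=W=W^\perp$ is a line.

Let $V\cap W^\perp=0$, and write $E=V\oplus W^\perp\oplus U$, so that
$\dim U=\nu-\mu$. By Theorem~\ref{link}(ii), a solution of the standard system
gives a solution of $S(N,r+\mu)$ together with the eigenfunctions $\chi|_U$.

Conversely, let these be given. The first condition in \eqref{cond} defines
$\chi$ on $V$. At $t=0$ put $\Omega_i(e)=\int\Phi_i\chi(e)\,dz$, choosing
functions of $y$ as integration constants. The second condition becomes the
linear system
\[
\chi(e)_y=M_{\ge0}(\chi(e))+\sum_i\Psi_i\Omega_i(e)-\chi(Ce),\qquad e\in W^\perp .
\]
It determines $\chi$ on $W^\perp$, as a series in $y$, from arbitrary values at
$y=0$. For generic $\chi|_{V\oplus U}$ we can choose these values so that $\chi$
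is nondegenerate. Continue $\chi$ and the potentials in $t$ by their evolution
equations. For $e\in W^\perp$, the eigenfunction $\Theta(\chi(e))-\chi(Ce)$
vanishes at $t=0$, and hence for all $t$. So Theorem~\ref{link}(i) applies.

Let $V=W=\CC e_1$ and $Ce_1\notin V$. Then $e_1$ and $Ce_1$ form a basis of $E$,
and \eqref{cond} simply defines $\chi$:
\[
\chi(e_1)=\Psi_{r+1},\qquad \chi(Ce_1)=\Theta(\Psi_{r+1}).
\]
The second function contains the term $-\Psi_{r+1,y}$, so $\chi$ is
nondegenerate for generic solutions. This is the link to $S(N,r+1;0,0)$.

Finally, let $V=W=\CC e_1$ and $Ce_1\in V$. Then $C\in V\otimes E+E\otimes W$,
and we may take $C=0$. The data of Theorem~\ref{link} are a solution of
$S(N,r+1)$ with $\Theta(\Psi_{r+1})=0$, and one further eigenfunction. Apply
Theorem~\ref{link} again, now with $k=1$ and $\alpha=\Psi_{r+1}$. The data become
a solution of the class $1$ system of type $(N,r,E,0,0)$, with a further
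eigenfunction $g$.

The transposition turns this system into that of type $(N,r,0,E,0)$, with
$B^*=\hat B^\dag\pr$. The function $\theta=g_x$ satisfies
$\theta_t=\hat B(\theta)_x$, so it is an adjoint eigenfunction of $B^*$.
Conversely, $g$ is recovered from $g_x=\theta$, $g_t=\hat B(\theta)$ up to a
function of $y$. By the first case, the transposed system is linked to
$S(N,r;1,0)$. By Step~2 above, this link identifies the adjoint eigenfunctions.
We arrive at $S(N,r;1,1)$.
\end{proof}

\begin{example} The system \eqref{ex} with $u=q+xp$.

It is linked to $S(1,1)$. For $\cB=\pr^2+v$ this is the system
\[
\Psi_t=\Psi_{zz}+v\Psi,\qquad \Phi_t=-\Phi_{zz}-v\Phi,\qquad v_y=-2(\Psi\Phi)_z .
\]
Let $\Omega'$ be a potential of $\Psi$. Let $g$ be an eigenfunction with a
potential $\Omega$ such that $g_y=\Psi\Omega$. Then \eqref{fields} gives
\[
x=g/\Psi,\qquad a=x_z^2,\qquad p=\Psi_y/\Psi-\Omega',\qquad q=x\Omega'-\Omega .
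\]
\end{example}

\begin{example} The system \eqref{ex} with $u=p+q+cx^2$.

For $c\ne0$ it is linked to $S(1,1)$ as well. For $c=0$ it is linked to
$S(1,0;1,1)$, so it is linearizable. Let $\psi(z,y,t)$ and $\phi(z,y,t)$ solve
$\psi_t=\psi_{zz}$ and $\phi_t=-\phi_{zz}$. For any such pair define
$\Omega(\psi,\phi)$ by $\Omega_z=\psi\phi$, $\Omega_t=\psi_z\phi-\psi\phi_z$. Then
\[
x=\Omega(\psi,\phi),\qquad p=-\Omega(\psi_y,\phi),\qquad
q=-\Omega(\psi,\phi_y),\qquad a=(\psi\phi)^2
\]
is a solution, provided that $\psi\phi$ is invertible and the integration
constants are chosen so that $x_y=-p-q$.
\end{example}

\section{Summary}

The admissible restrictions of the three centrally extended Lax hierarchies are
exactly the operators \eqref{std}. The reason is that each flow contains a first
coefficient that involves $y$-derivatives or integrals in $y$, and its position
moves through all relevant orders as $n$ varies. A restriction must therefore be
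tangent to the vector field \eqref{yfree} for an arbitrary operator $A$. With
finitely many fields this forces the Lax operator to be rational.

The gauge transformation and the reciprocal link reach every solution of every
such system. Up to these links and the transposition, the modified KP and Harry
Dym classes contain only KP systems with sources, with at most one or two linear
equations attached, respectively.

The classification concerns restrictions that are preserved by all flows $n\ge2$
and whose coefficients contain no $y$-derivatives of the fields. Reductions of
BKP or CKP type, which keep only the odd flows, are not covered. The links are
established for formal local solutions. Their behaviour under periodic or
decaying boundary conditions remains to be studied.

\end{document}
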